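# Delocalization of a constrained Rydberg chain at arbitrarily strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization suggests that local constraints can prevent localization in strongly disordered spin chains. We prove that they can, on an infinite chain. We consider the random-field PXP model with blockade radius α, supplemented by a facilitation rule. For every sufficiently large disorder strength W, a radius of order W ln W makes the sector grown from one Rydberg excitation purely absolutely continuous at all energies. The disorder then exceeds the kinetic bandwidth by an arbitrarily large factor. The excited region grows as $t^{\Theta(1/\ln\ln t)}$, which excludes a logarithmic light cone. At fixed α, the same sector localizes for W ≳ α ln α. The threshold disorder therefore scales as $\alpha^{1+o(1)}$.

*Introduction.* Strong quenched disorder is expected to bring an interacting chain into a many-body localized (MBL) phase [1], in which signals are confined to a logarithmic light cone [2]. Imbrie derived MBL from an assumption on level spacings [3]. The absence of normal heat conduction at strong disorder is known unconditionally [4].

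For constrained chains, the numerical evidence is divided. Chen, Burnell and Chandran reported an MBL regime in a disordered PXP model [5]. Sierant, Gonzalez Lazo, Dalmonte, Scardicchio and Zakrzewski [6] found that the crossover to that regime drifts linearly with system size, and moves to stronger disorder as the blockade radius grows. They concluded that local constraints can keep a chain delocalized at strong disorder, and proposed that this is generic. Their conclusion rests on extrapolation from finite chains.

The closest analytical work is by Jobst, Warzel, Altland and Pollmann [7], who introduced a constrained spin-1 chain whose Fock space contains an exact binary tree. They proved localization at large disorder and found numerical evidence of delocalization up to disorder of the order of the bandwidth.

In this work we prove constraint-induced delocalization in the strong-disorder regime addressed in Ref. [6], directly in infinite volume. We also determine the spreading law and locate the threshold up to logarithms. Our model has one more local constraint than the PXP model of Ref. [6]. As in Ref. [7], this makes the relevant Fock-space graph a tree.

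*Facilitated PXP model.* Consider atoms on sites $i\ge0$ with Rydberg occupations $n_i$, and put $K=\alpha+1$. The Hamiltonian is

$$H=\sum_{i\ge1}F_i\,\sigma_i^x+\sum_{i\ge1}h_i n_i ,\tag{1}$$

where the $h_i$ are independent and uniform on $[-W/2,W/2]$. The projector $F_i$ imposes two conditions on the other atoms:

- none is excited within distance α of $i$ (blockade);
- exactly one is excited at a distance in $[\alpha+1,2\alpha+1]$ (facilitation).

The first condition alone gives the model of Ref. [6], up to a factor 2 in the unit of energy. The second selects the flips that remain resonant when a strong, flat shoulder of the interaction is compensated by the laser detuning. Disordered chains with nearest-neighbor facilitation were studied in Refs. [8].

Atom 0 is not driven. Let $o$ be the state in which only this atom is excited. An excitation with two neighbors in its shell cannot be removed, and a gap of at most $2\alpha+1$ cannot be filled. Hence only the right end of the excited region moves. The states connected to $o$ are

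$$v=(0=x_0<x_1<\dots<x_n),\qquad x_{j+1}\in D_{x_j},\quad D_x=\{x+K,\dots,x+2K-1\}.$$

They span the *seeded sector*, which contains exponentially many configurations of each large length. On this sector,

$$H=A+V,\qquad V(v)=h_{x_1}+\dots+h_{x_n}.$$

Here $A$ is the adjacency operator of the rooted $K$-ary tree, so $\|A\|=2\sqrt K$.

*Delocalization and its threshold.* Let $X(v)=x_n$ be the position of the front. We study the time-averaged distribution

$$P_T(v)=\frac1T\int_0^\infty e^{-t/T}\,|\langle v|e^{-iHt}|o\rangle|^2\,dt .$$

We write $\mathbb E$ for the disorder average. Positive constants $c,C$ depend only on α and W.

**Theorem.** *The following holds for all sufficiently large α.*

*(a) Suppose that*

$$32\sqrt K\le W\le \frac{K}{10^4\ln K}.\tag{2}$$

*Almost surely, the spectrum of H in the seeded sector is purely absolutely continuous and equals ℝ. Moreover,*

$$\lim_{T\to\infty}\mathbb E\,P_T\!\left(T^{c/\ln\ln T}\le X\le T^{C/\ln\ln T}\right)=1.\tag{3}$$

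*(b) Suppose that $W\ge40K\ln K$. Almost surely, the spectrum in the seeded sector is pure point. Moreover, $\sup_{T\ge1}\mathbb E P_T(X>r)\le Ce^{-cr}$.*

The proof is in the Supplementary Material. For every large W, condition (2) holds for all $K$ between $10^5W\ln W$ and $W^2/1024$. Thus arbitrarily strong disorder can be overcome by a constraint of finite range. Without the constraint, Eq. (1) describes independent spins.

Part (a) is incompatible with the MBL light cone

$$\mathbb E\,\|[n_j(t),\sigma_0^x]\|\le C(1+t)^a e^{-j/\xi}\tag{4}$$

for any finite $a$ and ξ. Indeed, the empty state Ω is stationary and $o=\sigma^x_0\Omega$, so $\langle o|n_j(t)|o\rangle=\|[n_j(t),\sigma_0^x]\Omega\|^2$. Summing (4) over $j>r$ would give $\mathbb EP_T(X>r)\le C'T^ae^{-r/\xi}$, contradicting (3).

*On-site disorder on the Fock-space tree.* In Ref. [6], on-site disorder becomes a nonlocal interaction when written in unconstrained variables. The counterpart here is that one field shifts the energy of entire subtrees.

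For independent potentials on a tree, delocalization is known at weak disorder [9] and through rare resonances [10], and the threshold has order $K\ln K$ [11]. Those results do not apply here, because the $K^n$ vertices at depth $n$ share only $O(Kn)$ random variables.

Our proof builds on the idea of resonant delocalization [10], but follows sets of energies instead of a fixed energy. A sum rule supplies, at every site, a set of energies of measure at least $1/100$ on which a small escape rate is amplified. About $K/W$ of the available fields shift a given energy into such a set. When $K/W\gg\ln K$, the amplification propagates along the chain and outweighs the losses in rare unfavorable regions.

The rare regions still determine the speed of the front. A run of large positive fields acts as a Stark barrier, whose transmission decays as $e^{-cn\ln n}$ with its length $n$. The longest run within distance $r$ has $n\sim\ln r$, which produces the law (3).

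*Conclusions.* We have proved that a finite-range constraint can delocalize a spin-1/2 chain with independent random fields of arbitrarily large strength. This establishes the effect proposed in Ref. [6] for an explicit Rydberg model, together with its enhancement by the blockade radius. Part (b) shows that the radius must grow with the disorder for this sector to remain delocalized.

The theorem concerns the spectrum and dynamics of the seeded sector. It does not establish thermalization of typical states or random-matrix level statistics, and it does not decide the two models simulated in Ref. [6]. The constants are not optimized and require radii far beyond experimental values. We do not treat $W<32\sqrt K$, and a factor of order $\ln^2\alpha$ separates the two bounds on the threshold.

## Supplementary Material

### A. Recursion and averaging

Throughout, $K$ is large and $|\cdot|$ denotes Lebesgue measure when applied to a set. Extend the independent fields to all of ℤ.

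Let $H_x$ be the tree operator with its seed at $x$ and zero potential at the root. Its root spectral measure $\nu_x$ has mean 0 and variance $K$. Fix $0<\eta\le1$. We call $\int d\mu(t)/(t-E-i\eta)$ a *transform of mass M* if μ is a positive measure of total mass $M$. Let $g_x(E)$ be the transform of $\nu_x$. The Schur complement formula gives

$$g_x(E)=\frac{-1}{E+i\eta+\Sigma_x(E)},\qquad \Sigma_x(E)=\sum_{y\in D_x}g_y(E-h_y).$$

Define the escape rate $\Gamma_x=\eta+\operatorname{Im}\Sigma_x$. Then

$$\frac{\eta}{E^2+K+1}\le\operatorname{Im}g_x=\Gamma_x|g_x|^2\le\frac1{\Gamma_x},\tag{S1}$$

where the first bound is Jensen's inequality. The Green function factorizes along the path from the root:

$$|\langle v|(H-E-i\eta)^{-1}|o\rangle|=\prod_{j=0}^n|g_{x_j}(E-h_{x_1}-\dots-h_{x_j})|.\tag{S2}$$

For $\eta=1/(2T)$, Plancherel's theorem identifies $P_T(v)$ with $\eta/\pi$ times the energy integral of the square of (S2).

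The function $g_y$ depends only on fields at sites $\ge y+K$. Hence **the fields $(h_y)_{y\in D_x}$ are independent of the functions $(g_y)_{y\in D_x}$.**

We use a form of the classical weak-$L^1$ bound [12].

**Lemma 1.** *Let $F$ be a transform of mass M. For $\Lambda>0$, $0<s<1$ and any interval J,*

$$\int\min(|F|,\Lambda)^2\le4\pi M\Lambda,\qquad |\{|F|>\Lambda\}|\le\frac{4\pi M}{\Lambda},\qquad \int_J|F|^s\le\frac{(4\pi M)^s|J|^{1-s}}{1-s}.$$

*Proof.* The function $f=F/(1-iF/\Lambda)$ maps the upper half-plane into itself and has the same asymptotics as $F$. It is therefore a transform of mass $M$, and $\int\operatorname{Im}f=\pi M$. Also $\operatorname{Im}f\ge|f|^2/\Lambda$ and $|f|\ge\frac12\min(|F|,\Lambda)$. This proves the first bound. Chebyshev's inequality gives the second, and integration over level sets gives the third. ∎

**Lemma 2.** *Let $y\in D_x$, and let $\phi\ge0$ be a random function that does not depend on $h_y$. Then*

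$$\mathbb E\int|g_x(E)|^2\phi(E-h_y)\,dE\le\frac\pi W\,\mathbb E\int\frac{\phi(u)}{\operatorname{Im}g_y(u)}\,du,\tag{S3}$$

$$\mathbb E\int|g_x(E)|^s\phi(E-h_y)\,dE\le\frac{(4\pi/W)^s}{1-s}\,\mathbb E\int\phi(u)\,du.\tag{S4}$$

*Proof.* Fix all other fields and change variables from $(E,h_y)$ to $(E,u)$, where $u=E-h_y$. Then

$$g_x=-[E+i\eta+\Sigma'(E)+g_y(u)]^{-1},$$

where $\Sigma'$ is the sum over the other children and does not depend on $h_y$. At fixed $u$, this is a transform of mass 1 in $E$. Its imaginary part is at least $|g_x|^2\operatorname{Im}g_y(u)$, which gives (S3). Lemma 1 on the interval $|E-u|\le W/2$ gives (S4). ∎

**Lemma 3.** *If every $\nu_x$ is absolutely continuous, so is H in the seeded sector. The same holds with "pure point" in place of "absolutely continuous".*

*Proof.* Let $\mathcal S$ be the singular subspace in the first case and the continuous subspace in the second. Its vectors vanish at $o$. Suppose they all vanish at the parent of $v$. On $\mathcal S$, restriction to the subtree of $v$ then intertwines $H$ with $H_{X(v)}+V(v)$, and hence intertwines their spectral projections. The restricted vectors are thus singular, respectively continuous, and so vanish at the root $v$. Induction gives $\mathcal S=0$. ∎

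### B. The localized regime

We prove part (b) by fractional moments [13], a method also used for the tree of Ref. [7]. With $s=1-1/\ln(W/4\pi)$,

$$\theta:=K\frac{(4\pi/W)^s}{1-s}=\frac{4\pi eK\ln(W/4\pi)}{W}<1 .$$

Fix $v$ at depth $n\ge2$. Define $\Pi_n=|g_{x_n}|$ and $\Pi_j(E)=|g_{x_j}(E)|\,\Pi_{j+1}(E-h_{x_{j+1}})$. Thus $\Pi_0$ is (S2), and $\Pi_j$ depends only on fields at sites $\ge x_j+K$.

The resolvent identity gives $\eta\Pi_1^2\le\operatorname{Im}g_{x_1}$ and $\eta|g_{x_1}|^2\le\operatorname{Im}g_{x_1}$. Therefore

$$\frac{\eta\Pi_1(u)^2}{\operatorname{Im}g_{x_1}(u)}\le\min\{1,\Pi_2(u-h_{x_2})^2\}\le\Pi_2(u-h_{x_2})^s .$$

Apply (S3) once, (S4) $n-2$ times, and Lemma 1 to the last factor. Each shift enlarges the energy window by at most $W/2$, so for $R\ge1$,

$$\eta\,\mathbb E\int_{|E|\le R}\Pi_0^2\le C(\theta/K)^n(R+n).$$

The energies $|E|>R$ contribute at most $\pi^{-1}\int_{|E|>R}\operatorname{Im}g_0\le C/R$ to the total probability. Sum over the $K^n$ vertices and take $R=\theta^{-n/2}$. The mean probability of depth $n$ is at most $Cn\theta^{n/2}$, uniformly in $T\ge1$. Since $X\le2Kn$, the dynamical bound follows.

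By the RAGE theorem and Fatou's lemma, $\nu_0$ is almost surely pure point. Stationarity and Lemma 3 complete the proof of (b).

### C. Resonant amplification

From now on assume (2), and put $I=[-W/8,W/8]$. Let $\tau_x$ be the largest $\tau\le1/W$ such that

$$|\{E\in I:\operatorname{Im}g_x(E)\ge\tau\}|\ge1/200 .$$

Write $U_x$ for this set at $\tau=\tau_x$.

**Lemma 4.** *If $|\{E\in I:\Gamma_x(E)<t\}|\le1/200$, then $\tau_x\ge\min(4t,1/W)$.*

*Proof.* By (S1), it suffices to show that

$$S=\{E\in I:\ |g_x|\ge2\ \text{ or }\ \operatorname{Im}g_x\ge1/W\}$$

has measure at least $1/100$.

Put $\delta=1/(16\pi)$ and $f=-[E+i\eta+\Sigma_x+i\delta]^{-1}$. This is the average of $g_x$ over an added root potential λ with Cauchy distribution of width δ. At fixed λ, the root spectral measure has mean λ and variance $K$. Thus $\operatorname{Im}f/\pi$ is the density of the sum of a Cauchy variable of width $\delta+\eta\le2$ and a variable of second moment $K$. Its mass outside $I$ is at most $64/(\pi W)+256K/W^2\le1/2$. Hence $\int_I\operatorname{Im}f\ge\pi/2$.

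Since $|f|\le|g_x|$, we have $\operatorname{Im}f\le\operatorname{Im}g_x+\delta|g_x|^2$. Lemma 1 with $\Lambda=2$ gives

$$\int_{I\setminus S}\operatorname{Im}f\le\tfrac14+8\pi\delta=\tfrac34 .$$

Finally $\operatorname{Im}f\le1/\delta$, so $|S|\ge\delta(\pi/2-3/4)>1/100$. ∎

Put $\ell=\lfloor K/2\rfloor$ and define layers $Y_k=k(K+\ell)+\{0,\dots,\ell-1\}$. For $x\in Y_k$ we have $Y_{k+1}\subset D_x$.

Let $\mathcal G_k$ be generated by the fields to the right of $Y_k$, and let $t_k=\min_{x\in Y_k}\tau_x$. Both $t_k$ and the sets $U_x$, $x\in Y_k$, are $\mathcal G_k$-measurable.

Condition on $\mathcal G_{k+1}$ and fix $E\in I$. The events $E-h_y\in U_y$, $y\in Y_{k+1}$, are independent and have probability at least $1/(200W)$. Any one of them implies $\Gamma_x(E)\ge t_{k+1}$ for $x\in Y_k$. Integration in $E$, Markov's inequality and Lemma 4 give

$$\mathbb P\big(t_k<\min(4t_{k+1},1/W)\,\big|\,\mathcal G_{k+1}\big)\le50\ell We^{-\ell/(200W)}\le K^{-9}.\tag{S5}$$

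### D. Crossing unfavorable regions

The next lemma limits the loss when amplification fails.

**Lemma 5.** *Let $x\in Y_k$, $m\ge10$ and $|a|\le mW/16$. Then*

$$\mathbb E\Big[\big|\{E\in a+I:\Gamma_x(E)<(mK)^{-50m}t_{k+m}\}\big|\ \Big|\ \mathcal G_{k+m}\Big]\le K^{-2m}.$$

*Proof.* Condition on $\mathcal G_{k+m}$. For a path $y_j\in Y_{k+j}$, $1\le j\le m$, put $u_j=E-h_{y_1}-\dots-h_{y_j}$ and $\gamma_j=g_{y_j}(u_j)$. Iterating (S1) gives

$$\Gamma_x(E)\ge\operatorname{Im}\gamma_m\prod_{j<m}|\gamma_j|^2.\tag{S6}$$

We first find a path with $u_m\in U_{y_m}$, and then bound the product for all paths at once.

*Finding a path.* In each layer, call the first $\lfloor\ell/2\rfloor$ sites reserved and the others spare. Call a layer rich if its reserved fields meet each of the 32 equal subintervals of $[-W/2,W/2]$. A layer fails to be rich with probability at most $32e^{-K/160}$. Thus at least $3m/4$ layers are rich, except with probability $2^m(32e^{-K/160})^{m/4}\le K^{-3m}$.

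On this event, build a base path from reserved sites. Choose the first site in each layer that is not rich. Let ρ be $a$ minus the sum of the fields chosen so far. At this stage $|\rho|\le3mW/16$.

In each rich layer in turn, choose a field within $W/32$ of the point of $[-W/2,W/2]$ nearest to ρ. This replaces $|\rho|$ by at most $\max(|\rho|-15W/32,\,W/32)$. After $\lceil2m/5\rceil$ such choices, $|\rho|\le W/32$, and this bound persists. At least $m/4$ rich layers remain, and their chosen fields have modulus at most $W/16$.

Fix $E\in a+I$. In one of these remaining layers, replace the base site by a spare site $y$. The new path has $u_m=b-h_y$, where $|b|\le7W/32$ and $b$ does not depend on the spare fields. So $u_m$ is uniform on an interval of length $W$ containing $I$. It lies in $U_{y_m}$ with probability at least $1/(200W)$.

Given the reserved fields, these single replacements provide at least $m\ell/8$ independent trials. By (2), all fail with probability at most $e^{-m\ell/(1600W)}\le K^{-3m}$.

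*Bounding the product.* Fix any path and write $\Sigma'_j=\Sigma_{y_j}(u_j)-\gamma_{j+1}$. Since $|u_j|\le mW$,

$$\prod_{j<m}|\gamma_j|^{-1}\le(mK)^m\,\Xi,\qquad \Xi=\prod_{j<m}(1+|\Sigma_j'|)(1+|\gamma_{j+1}|).$$

To estimate $\mathbb E\int_{a+I}\Xi^{1/4}dE$, fix the fields off the path. Use $E,u_1,\dots,u_m$ as variables and integrate in that order. The function Ξ does not depend on the first variable.

As in Lemma 2, at fixed $u_{j+1},\dots,u_m$ both $\Sigma'_j$ and $\gamma_j$ are transforms in $u_j$ of mass at most $K$. No other remaining factor depends on $u_j$. By Cauchy–Schwarz and Lemma 1, the average over $|u_j-u_{j+1}|\le W/2$ costs at most $1+2\sqrt{4\pi K/W}\le K$. The last integral, over $|u_m|\le mW$, costs at most $2mWK$. The total is at most $K^{2m}$.

There are at most $K^m$ paths. By Markov's inequality, the energies at which some path has $\Xi>K^{24m}$ have expected measure at most $K^{-3m}$. At all other energies, the product in (S6) is at least $(mK)^{-50m}$.

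The total expected exceptional measure is at most $(2|I|+1)K^{-3m}\le K^{-2m}$. ∎

Taking $a=0$ and using Lemma 4, Markov's inequality and a union bound over $Y_k$, we obtain

$$\mathbb P\big(t_k<(mK)^{-50m}t_{k+m}\,\big|\,\mathcal G_{k+m}\big)\le K^{-m}\qquad(m\ge10).\tag{S7}$$

### E. Absolutely continuous spectrum

**Proposition 6.** *Uniformly in x, $0<\eta\le1$ and $m\ge10$,*

$$\mathbb E\,\big|\{|E|\le mW/16:\Gamma_x(E)<m^{-Cm}\}\big|\le Ce^{-m}.$$

*Proof.* By stationarity, take $x=0$. Put $Z_k=-\ln(Wt_k)$. By (S1), $0\le Z_k\le Z_*(\eta)$ for a finite deterministic $Z_*(\eta)$. We compare $Z_k$ with a reflected random walk of negative drift.

Let $w(1)=-1$ and $w(d)=50d\ln(dK)$ for $d\ge2$. Let $d(k)$ be the least $d\in\{1,10,11,\dots\}$ such that

$$Z_{k-d}\le\max(Z_k+w(d),0).\tag{S8}$$

The event $d(k)=d$ belongs to $\mathcal G_{k-d}$. By (S5) and (S7), $\mathbb P(d(k)>j\mid\mathcal G_k)\le K^{-j}$ for every $j\ge1$. Hence the successive steps of the iteration $k\mapsto k-d(k)$ are stochastically dominated by independent geometric variables with these tails.

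For such a geometric variable $d$, put $\zeta=w(d)+d/2$. This is increasing in $d$, and $\mathbb E\zeta=-\frac12+O(K^{-1}\ln K)<0$. Its tail is at most $Ce^{-c\varphi(y)}$, where $\varphi(y)=y/\ln(e+y)$. For independent copies, we claim that

$$q(y):=\mathbb P\Big(\sup_j(\zeta_1+\dots+\zeta_j)>y\Big)\le Ce^{-c\varphi(y)}\qquad(y\ge0).\tag{S9}$$

To see this, fix $j$ and put $\beta=c_0/\ln(e+y+j)$. For $0\le\zeta\le y+j$ we have $\beta\zeta\le c_0\varphi(\zeta)$. For small $c_0$, a second-order Taylor bound therefore gives $\mathbb E[e^{\beta\zeta};\zeta\le y+j]\le1-c\beta$. By Chernoff's inequality, the $j$th sum exceeds $y$ with probability at most

$$j\,\mathbb P(\zeta>y+j)+e^{-\beta(y+cj)}\le Cje^{-c\varphi(y+j)}.$$

Summing over $j$ proves (S9).

Start the iteration at a large layer $N$, and let κ be the first visited layer at or below $2m$. Then $\mathbb P(\kappa<m)\le\sum_{k>2m}K^{-(k-m)}\le K^{-m}$.

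If $Z_\kappa>y>0$, iterating (S8) leaves two possibilities. Either the sum of $w$ from some visited $k>2m$ down to κ exceeds $y$, or the sum from $N$ exceeds $y-Z_*$. The sum of ζ from $k$ to κ exceeds that of $w$ by $(k-\kappa)/2$. Thus

$$\mathbb P(Z_\kappa>y)\le\sum_{k>2m}q\Big(y+\frac{k-2m}2\Big)+q\Big(y-Z_*+\frac{N-2m}2\Big).$$

Let $N\to\infty$ and take $y=C'm\ln m$ with $C'$ large. Except with probability $Ce^{-2m}$, some $k\in[m,2m]$ has $t_k\ge e^{-y}/W$. This bound is independent of η.

Finally, cover $[-mW/16,mW/16]$ by at most $m$ translates of $I$ with centers in that interval. Apply Lemma 5 to each translate and each depth $k\in[m,2m]$, and add the exceptional measures. ∎

We now prove the spectral statement in (a). Since $\operatorname{Im}g_0\ge\Gamma_0/(|E|+1+|\Sigma_0|)^2$, Proposition 6 and Lemma 1 give, for every bounded interval $J'$,

$$\lim_{\tau\downarrow0}\ \sup_\eta\ \mathbb E\,|\{E\in J':\operatorname{Im}g_0(E)<\tau\}|=0.\tag{S10}$$

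Fix a bounded open interval $J$ and put $J'=J+[-W/2,W/2]$. Suppose $E\in J$ and $\operatorname{Im}g_x(E)>1/\tau$. By (S1), every $y\in D_x$ then satisfies $c\eta\le\operatorname{Im}g_y(E-h_y)<\tau$. In particular,

$$\operatorname{Im}g_x(E)\le C|g_x(E)|^2\sum_{y\in D_x}\operatorname{Im}g_y(E-h_y).$$

Apply (S3) with $\phi=\operatorname{Im}g_y\cdot\mathbf 1_{J'}\mathbf 1_{\{\operatorname{Im}g_y<\tau\}}$. This gives

$$\mathbb E\int_J\operatorname{Im}g_x\,\mathbf 1_{\{\operatorname{Im}g_x>1/\tau\}}\le C\,\mathbb E\,|\{u\in J':\operatorname{Im}g_0(u)<\tau\}|.$$

As $\eta\downarrow0$, the measures $\pi^{-1}\operatorname{Im}g_x\,dE$ converge weakly to $\nu_x$. Their parts with $\operatorname{Im}g_x\le1/\tau$ have only absolutely continuous limits. By Fatou's lemma and (S10), the expected singular mass of $\nu_x$ in $J$ is zero. Lemma 3 extends absolute continuity to the whole sector. Equation (S10) also excludes spectral gaps, since $\operatorname{Im}g_0\to0$ in a gap.

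### F. Lower bound on the front position

Let $\eta=1/(2T)$ be small, and put $m=\lfloor c_1\ln(1/\eta)/\ln\ln(1/\eta)\rfloor$. Choose $c_1$ so small that the threshold $\delta_0=m^{-Cm}$ of Proposition 6 is at least $3\eta^{1/6}$.

**Lemma 7.** *For each x, with probability at least $1-e^{-m/3}$, we have $\Gamma_x(E)\ge\sqrt\eta$ for all $|E|\le W$.*

*Proof.* Choose an integer $p=O(\ln m)$ such that $b_0=\eta^{10^{-p}}$ lies in $[e^{-m/2},e^{-m/20}]$. Define

$$b_{j+1}=b_j^{10},\qquad\delta_{j+1}=\delta_jb_j^3,\qquad R_j=mW/16-jW/2 .$$

Then $b_p=\eta$, $\delta_p\ge\delta_0\eta^{1/3}\ge3\sqrt\eta$ and $R_p\ge2W$.

Call a site $y$ $j$-good if $|\{|E|\le R_j:\Gamma_y<\delta_j\}|\le b_j$. By Proposition 6, a site fails to be 0-good with probability at most $Ce^{-m/2}$.

Suppose $y$ is $j$-good. Lemma 1 gives $|\Sigma_y|\le4\pi K/b_j$, and hence $|g_y|^2\ge b_j^3$ on $[-R_j,R_j]$, outside a set of measure $b_j$. Thus $\operatorname{Im}g_y\ge\delta_{j+1}$ on this interval outside a set of measure $2b_j$.

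Condition on the functions $g_y$, $y\in D_x$, and suppose all these sites are $j$-good. For $|E|\le R_{j+1}$, the probability of $\Gamma_x(E)<\delta_{j+1}$ is at most $(2b_j/W)^K$. Hence $x$ fails to be $(j+1)$-good with conditional probability at most $mWb_j^{K-10}\le e^{-m/2}$.

A union bound over $j\le p$ and the sites in $[x,x+2Kp]$ shows that $x$ is $p$-good with probability at least $1-e^{-m/3}$. In that case, every $|E|\le W$ lies within η of an energy where $\Gamma_x\ge3\sqrt\eta$. The function $\Gamma_x$ is positive and harmonic in $E+i\eta$. By Harnack's inequality, it changes by a factor less than 3 over that distance. ∎

We turn this into a bound on the time spent near the root, following the current-conservation idea of Ref. [14]. Put $r=\lfloor e^{m/6}\rfloor$. With probability tending to one, Lemma 7 holds at all $0\le x\le r$. Work on this event, and let $\psi=(H-E-i\eta)^{-1}|o\rangle$.

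By (S2) and the resolvent identity,

$$\eta\sum_{v'\text{ in the subtree of }v}|\psi(v')|^2=\Gamma_{X(v)}(E-V(v))\,|\psi(v)|^2 .$$

Vertices with the same value of $X$ have disjoint subtrees. Therefore, with $\mathcal R=\{v:|V(v)-E|\le W\}$ and $\chi=e^{-X/\sqrt r}$,

$$\|\mathbf 1_{\mathcal R}\chi\psi\|^2\le\big[(r+1)\sqrt\eta+e^{-2\sqrt r}\big]\|\psi\|^2 .$$

For $\sqrt r\ge2K$, we have $\|\chi A\chi^{-1}\|\le2e\sqrt K\le W/4$. The equation $(V-E-i\eta)\psi=|o\rangle-A\psi$ then gives

$$\|\mathbf 1_{\mathcal R^c}\chi\psi\|\le\tfrac14\|\chi\psi\|+|E|^{-1}\mathbf 1_{\{|E|>W\}}.$$

Combine these two bounds and use $(\eta/\pi)\int\|\psi\|^2dE=1$. We obtain

$$P_T(X\le\sqrt r)\le e^2\frac\eta\pi\int\|\chi\psi\|^2dE\le C\big(\eta+r\sqrt\eta+e^{-2\sqrt r}\big)\longrightarrow0 .$$

Since $\sqrt r\ge T^{c/\ln\ln T}$, this is the lower bound in (3).

### G. Upper bound on the front position

Now put $r=T^{50K/\ln\ln T}$ and $n=\lfloor\ln r/(8K)\rfloor$. A given block of $2Kn$ sites has all its fields above $W/4$ with probability $4^{-2Kn}\ge r^{-1/2}$. With probability tending to one, $[1,r]$ contains such a block $B$.

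The vertices with $X\in B$ form disjoint finite trees. On each, subtract the root potential, and call the resulting restricted operators $\tilde V$ and $\tilde H$. Call a vertex an exit if it has a child beyond $B$. Roots have $\tilde V=0$. Exits are at least $n-2$ steps from their root, so they have $\tilde V\ge2\Delta$, where $\Delta=(n-2)W/8$.

Define a projector $Q$ to be 0 before $B$, $\mathbf 1_{\{\tilde H>\Delta\}}$ on these finite trees, and 1 beyond $B$. Only edges entering or leaving $B$ contribute to $[H,Q]$. Hence

$$\|[H,Q]\|\le C\big(\|Q\,\mathbf 1_{\rm roots}\|+\|(1-Q)\mathbf 1_{\rm exits}\|\big).$$

We bound these overlaps by exponential conjugation, as in Ref. [15]. The potential changes by at most $W/2$ along an edge, so conjugation by $e^{s\tilde V}$ bounds the kinetic term by $e^{|s|W/2}\|A\|$. Gronwall's inequality and (2) give, for $\beta>0$,

$$\|e^{\pm\beta\tilde H}e^{\mp\beta\tilde V}\|\le\exp\Big(\frac{2\|A\|}{W}e^{\beta W/2}\Big)\le\exp\big(\tfrac18e^{\beta W/2}\big).$$

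Each of the two overlaps is at most $e^{-\beta\Delta}$ times this quantity. Choosing $e^{\beta W/2}=n$ yields $\|[H,Q]\|\le Cn^{-n/5}$.

Since $Q|o\rangle=0$, we have $\|Qe^{-iHt}|o\rangle\|\le t\|[H,Q]\|$. Therefore

$$P_T(X>r)\le CT^2n^{-2n/5}=T^{-1/2+o(1)} .$$

This proves the upper bound in (3) and completes the proof of the theorem. ∎
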